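\documentclass{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\rev}[1]{\overleftarrow{#1}}

\begin{document}

\title{Joining two vertices by a path through\\ an independent set and its neighbours}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liu, Yang and Zeng recently proved Thomassen's conjecture that every $k$-connected graph with independence number at least $k\geq 2$ has a cycle containing $k$ independent vertices and all their neighbours. We study what can be guaranteed when the cycle has to visit a prescribed part of the graph.

We prove two theorems. The first says that any two vertices of a $k$-connected graph are joined either by a Hamilton path, or by a path containing $k-1$ independent internal vertices and all their neighbours. The second says that the cycle in Thomassen's conjecture can be chosen through any given vertex. Both bounds are best possible. Both theorems hold relative to an arbitrary set of vertices, and in this form they strengthen the Path Lemma of O, West and Wu and a theorem of Kouider.
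\end{abstract}

\section{Introduction}
This paper is about statements of the following kind.
\begin{equation}\label{Question}\tag{$\dagger$}
\parbox[b]{0.88\textwidth}{``In a highly connected graph, any two vertices are joined by a path which contains a large independent set together with all of its neighbours.''}
\end{equation}
For a set of vertices $S$, we write $N(S)$ for the set of vertices outside $S$ with a neighbour in $S$, and $N[S]=S\cup N(S)$.

Statements like (\ref{Question}) originate in the theorem of Chv\'atal and Erd\H{o}s~\cite{CE}. For $k\geq 2$, this says that a $k$-connected graph is Hamiltonian if $\alpha(G)\leq k$, and that any two of its vertices are joined by a Hamilton path if $\alpha(G)\leq k-1$. Thomassen proposed an extension of the first assertion to graphs with larger independence number.

\begin{conjecture}[Thomassen, see \cite{JO}]\label{ConjThomassen}
Every $k$-connected graph with $\alpha(G)\geq k\geq 2$ has a cycle $C$ and an independent set $S$ with $|S|=k$ and $N[S]\subseteq V(C)$.
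\end{conjecture}

The case $k=2$ is due to Thomassen and the case $k=3$ to Manoussakis (see~\cite{LYZ}). Li~\cite{Li} proved the conjecture for $\alpha(G)=k+3$. Kouider~\cite{Kouider} proved one of its consequences, that some cycle satisfies $\alpha(G-V(C))\leq\alpha(G)-k$. The whole conjecture was recently proved by Liu, Yang and Zeng.

\begin{theorem}[Liu, Yang and Zeng, \cite{LYZ}]\label{ThmLYZ}
Let $G$ be a non-Hamiltonian $k$-connected graph with $k\geq 2$, and let $z$ be an end of a longest path $P$. There are a cycle $C$ and an independent set $S$ with $|S|=k$ and $N[S]\subseteq V(C)\subseteq V(P)\setminus\{z\}$.
\end{theorem}

The cycle in this theorem is found at one end of a longest path, so it may be far from any vertex that we care about. In particular, the theorem does not extend the second assertion of Chv\'atal and Erd\H{o}s. For paths with prescribed ends, the closest result is the following counterpart of Kouider's theorem. It is a main step in the proof of the Fouquet--Jolivet conjecture.

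\begin{theorem}[O, West and Wu, \cite{OWW}]\label{ThmOWW}
Let $u$ and $v$ be distinct vertices of a $k$-connected graph $G$, and let $X\subseteq V(G)$. There is a $u$--$v$ path $P$ with either $X\subseteq V(P)$ or $\alpha(G[X\setminus V(P)])\leq \alpha(G[X])-(k-1)$.
\end{theorem}

Theorem~\ref{ThmOWW} does not provide any vertex whose neighbours all lie on $P$. Such vertices are called \emph{$P$-bound}, and they have been studied in connection with Thomassen's chord conjecture. Zhan~\cite{Zhan} conjectured that every longest $u$--$v$ path in a $k$-connected graph has $k-1$ internal bound vertices. Du and Zhan~\cite{DuZhan} found counterexamples. This leaves the question of whether \emph{some} $u$--$v$ path has $k-1$ internal bound vertices, and whether they can be chosen to be independent. This question is the version of Conjecture~\ref{ConjThomassen} for prescribed ends, although we have not seen it formally stated as a conjecture.

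Our first theorem answers it, in the generality of Theorem~\ref{ThmOWW}.

\begin{theorem}\label{ThmPath}
Let $u$ and $v$ be distinct vertices of a $k$-connected graph $G$ with $k\geq 2$, and let $X\subseteq V(G)$. There is a $u$--$v$ path $P$ such that either $X\subseteq V(P)$, or some independent set $S\subseteq X\setminus\{u,v\}$ satisfies
$$|S|=k-1\qquad\text{and}\qquad N[S]\cap X\subseteq V(P).$$
\end{theorem}

Taking $X=V(G)$ gives a $u$--$v$ path with $k-1$ internal bound vertices, which are independent unless the path is a Hamilton path. Theorem~\ref{ThmPath} also implies Theorem~\ref{ThmOWW}, since $S$ can be added to any independent subset of $X\setminus V(P)$.

Our second theorem shows that prescribing one vertex of the cycle in Conjecture~\ref{ConjThomassen} costs nothing.

\begin{theorem}\label{ThmCycle}
Let $G$ be a $k$-connected graph with $k\geq 2$, and let $v\in X\subseteq V(G)$. There is a cycle $C$ through $v$ such that either $X\subseteq V(C)$, or some independent set $S\subseteq X$ satisfies
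$$|S|=k\qquad\text{and}\qquad N[S]\cap X\subseteq V(C).$$
\end{theorem}

Kouider's theorem holds relative to any set $X$ (see~\cite{OWW}), whereas Theorem~\ref{ThmLYZ} recovers only its case $X=V(G)$. Theorem~\ref{ThmCycle} implies it for every $X$.

The proofs build on the lemma of Liu, Yang and Zeng about the ends of spanning paths, which we extend in Section~\ref{SecEnds}. The new difficulty is that a path with prescribed ends must leave the region in which that lemma finds its independent set. In Section~\ref{SecHalf} we show that a suitably chosen region can be left by any exit while keeping $k/2$ of the independent vertices and their neighbours. In Section~\ref{SecMain} we recover the lost half. A longest path through a prescribed edge has two ends, and either one of them closes a cycle through that edge, or they lie in two disjoint regions which contribute $k/2$ vertices each. Section~\ref{SecTwo} deals with the remaining case $k=2$ of Theorem~\ref{ThmCycle}.

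\subsubsection*{An application: Extending a path to a cycle.}
Theorem~\ref{ThmPath} determines what happens when a whole segment of the cycle is prescribed.

\begin{corollary}\label{CorSegment}
Let $Z$ be a path with $m$ edges in a $k$-connected graph $G$, where $1\leq m\leq k-1$, and let $X\subseteq V(G)$. There is a cycle $C\supseteq Z$ such that either $X\subseteq V(C)$, or some independent set $S\subseteq X\setminus V(Z)$ has $|S|=k-m$ and $N[S]\cap X\subseteq V(C)$.
\end{corollary}
\begin{proof}
Deleting the $m-1$ internal vertices of $Z$ leaves a $(k-m+1)$-connected graph. Apply Theorem~\ref{ThmPath} in this graph to the ends of $Z$, and add $Z$ to the resulting path $P$. This gives the required cycle unless $P=Z$ is a single edge. In that case $X\subseteq V(Z)$, and any cycle through $Z$ will do.
\end{proof}

All three results are tight. Join every vertex of a $K_k$ to every vertex of an independent set $U$ with $|U|>k$, and let $X$ consist of all the vertices. This graph is $k$-connected. If $Z$ is a path with $m\geq 0$ edges in the $K_k$, then a cycle $C\supseteq Z$ has at most $k-m$ vertices in $U$. So $C$ misses a neighbour of each vertex of the $K_k$, and any set $S$ with $N[S]\subseteq V(C)$ has $|S|\leq k-m$.

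\subsection*{Notation}
Graphs are finite and simple. Paths are written with a direction, and $\rev{Q}$ is the reverse of $Q$. For vertices $a,b$ of $Q$, we write $Q[a,b]$ for the subpath between them traversed from $a$ to $b$, even if this goes against the direction of $Q$. A round bracket, as in $Q[a,b)$, means that the corresponding end is left out. The path $P+Q$ consists of the vertices of $P$ followed by those of $Q$. An $A$--$B$ path meets $A$ only in its first vertex and $B$ only in its last. An \emph{$r$-fan} from $v$ to a set $U\not\ni v$ consists of $r$ $v$--$U$ paths which are disjoint apart from $v$.

The vertices of $X$ are called \emph{marked}. A path or cycle \emph{encloses} a set $S$ if $S\subseteq X$ and it contains $N_G[S]\cap X$. Subsets of enclosed sets are enclosed, so it is enough to find enclosed independent sets of at least the required size.

We use the following standard form of Menger's Theorem, which comes from its proof by augmenting paths (see \cite{Perfect} and \cite[Section 3.3]{Diestel}).

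\begin{theorem}\label{ThmMenger}
Suppose that a graph has $r$ disjoint $A$--$B$ paths, and let $\mathcal P$ be a set of at most $r$ disjoint $A$--$B$ paths. Then there are $r$ disjoint $A$--$B$ paths whose first vertices include those of $\mathcal P$, and whose last vertices include those of $\mathcal P$.
\end{theorem}

Subdividing the edges at $v$, or at $s$ and $t$, gives two variants.
\begin{enumerate}[(M1)]
\item If there is an $r$-fan from $v$ to $U$, then it can be chosen so that its ends in $U$ include those of any given smaller fan.
\item If nonadjacent vertices $s$ and $t$ are joined by $r$ internally disjoint paths, then these can be chosen so that between them they use the first and last edges of any given $s$--$t$ path.
\end{enumerate}

\section{Ends of covering paths}\label{SecEnds}
In this section we find large independent sets among the possible ends of a path through all the marked vertices.

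\begin{definition}
Let $H$ be a graph, let $w\in V(H)$, and let $M$ be either empty or a set consisting of one edge of $H$ with both ends marked. A {\bf covering path} is a path in $H$ which starts at $w$ and contains $M$ and all the marked vertices of $H$. We call $(H,w,M)$ a {\bf rooted graph} if it has a covering path and $H-w$ has a marked vertex. The set of last vertices of covering paths is denoted by $R(H,w,M)$.
\end{definition}

When $M$ is empty we omit it from the notation. The set $R=R(H,w,M)$ does not contain $w$, and it has two simple properties.
\begin{enumerate}[(R1)]
\item The last marked vertex of a covering path, and every vertex after it, belong to $R$.
\item Every neighbour in $H$ of a vertex $r\in R$ lies on a covering path.
\end{enumerate}
For (R1), truncate the path. For (R2), take a covering path ending at $r$, and extend it if it does not already contain the neighbour.

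The aim of the section is the following lemma. The case in which all vertices are marked and $M=\emptyset$ is \cite[Lemma 2.1]{LYZ}.

\begin{lemma}\label{LemEnds}
Let $(H,w,M)$ be a rooted graph and $R=R(H,w,M)$. There are a set $Y\subseteq R$ containing a marked vertex and an independent set $S\subseteq (R\cap X)\setminus V(M)$ such that
$$|N_H(Y)|\leq |S|+|M|.$$
\end{lemma}

We state the inductive step separately, because we will need it again in Section~\ref{SecHalf}. The choice of $Q$ below, and its combination with P\'osa rotations~\cite{Posa} and the Chv\'atal--Erd\H{o}s argument, follow~\cite{LYZ}. The additional work is caused by the unmarked vertices and by $M$.

\begin{lemma}\label{LemTail}
Let $(H,w,M)$ be a rooted graph, $R=R(H,w,M)$, and $y\notin R\cup\{w\}$. Suppose that some covering path $Q$ passes through $y$ and has $M\subseteq E(Q[w,y])$. Choose such a $Q$ with as few marked vertices after $y$ as possible, and let $H'=H-V(Q[w,y))$.

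Then $(H',y)$ is a rooted graph, and $R'=R(H',y)$ is contained in $R$. Moreover, there is an independent set $S\subseteq (R\cap X)\setminus V(M)$, lying on $Q(w,y)$, with the following properties.
\begin{enumerate}[\normalfont(i)]
\item No vertex of $S$ has a marked neighbour in $H'-y$.
\item Every set $Y'\subseteq R'$ containing a marked vertex has a subset $Y$ containing a marked vertex such that $|N_H(Y)|\leq |N_{H'}(Y')|+|S|+|M|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $y\notin R$, (R1) shows that $Q$ has a marked vertex after $y$. So $(H',y)$ is a rooted graph. Any of its covering paths can be appended to $Q[w,y)$, which gives $R'\subseteq R$.

A \emph{leg} is a path from a marked vertex of $R'$ to a vertex of $Q[w,y)$, whose internal vertices are unmarked vertices of $R'$. Let $U=(R'\setminus X)\cup V(Q[w,y))$. Apply Menger's Theorem in $H[U]$, between the vertices with a neighbour in $R'\cap X$ and the vertices of $Q[w,y)$. We obtain a set $B\subseteq U$ meeting every leg, and a family of $|B|$ legs which are disjoint except possibly for their first vertices. Let $A$ be the set of last vertices of these legs, so that $|A|=|B|$. Each $a\in A$ has a neighbour $r_a\in R'$. Fix a covering path $T_a$ of $(H',y)$ which ends at $r_a$.

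\begin{claim}\label{ClaimDetour}
For distinct $a,b\in A$ there are an $a$--$b$ path $K$ with interior in $H'-y$, and a path $T_0$ in $H'$ starting at $y$, with the following properties. The two paths are disjoint, together they contain all the marked vertices of $H'$, and $K$ has a marked internal vertex.
\end{claim}
\begin{proof}
Let $x$ be the last marked vertex of $T_a$, and let $T=T_a[y,x]$. The legs of our family which end at $a$ and $b$ start on $T$ and avoid $y$. Let $K_a$ and $K_b$ be their final segments, beginning at their last vertices on $T$. These two paths are disjoint outside $T$.

Suppose that neither begins at $x$. Follow $T_a+a$ from $x$ until it first meets $K_a\cup K_b$, which happens outside $T$. Use this segment in place of the initial part of the path which was met. Thus we may assume that one of $K_a,K_b$ begins at $x$. The other begins at some vertex $t\neq y$ of $T$, possibly with $t=x$. Now take $K=K_a\cup T[t,x]\cup K_b$ and $T_0=T[y,t)$.
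\end{proof}

If $M=\emptyset$, let $A_0=A$. Otherwise let $M=\{uv\}$ with $u$ before $v$ on $Q$, and let $A_0=A\setminus\{u\}$. Since $u$ is marked, we have the following.
\begin{equation}\label{EqKeep}
\text{If $a\in A_0$, $c$ is after $a$, and $Q(a,c)$ has no marked vertex, then $M\cap E(Q[a,c])=\emptyset$.}
\end{equation}
All the paths constructed in the next four steps contain $M$ by (\ref{EqKeep}).

{\bf Step 1:} Let $a\in A_0$. There is a marked vertex in $Q(a,y)$, since otherwise $Q[w,a]+\rev{T_a}$ would be a covering path ending at $y$. Let $a^*$ be the first such vertex. The path $Q[w,a]+\rev{T_a}+Q(y,a^*]$ is a covering path, so $a^*\in R$.

{\bf Step 2:} The vertex $a^*$ has no marked neighbour $t$ in $H'-y$. Indeed such a vertex $t$ would lie on $T_a$, and then
$$Q[w,a]+T_a[r_a,t]+Q[a^*,y]+T_a(y,t)$$
would be a covering path which has $M$ before $y$ and has fewer marked vertices after $y$ than $Q$ does.

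{\bf Step 3:} If $a\in A_0$ comes before $b\in A$, then $a^*$ comes strictly before $b$. Otherwise $Q(a,b)$ has no marked vertex. Taking $K$ and $T_0$ from Claim~\ref{ClaimDetour}, the path $Q[w,a)+K+Q(b,y)+T_0$ then contradicts the choice of $Q$ in the same way.

{\bf Step 4:} If $a\in A_0$ comes before $b\in A_0$, then $a^*\neq b^*$ by Step~3. These two vertices are not adjacent, since otherwise the choice of $Q$ would be contradicted by
$$Q[w,a)+K+Q(b,a^*]+Q[b^*,y)+T_0.$$

Let $S=\{a^*:a\in A_0\}\setminus V(M)$. We have shown that $S$ is an independent subset of $R\cap X$ which lies on $Q(w,y)$ and satisfies (i). If $M=\emptyset$ then $|S|=|A|$. Suppose that $M=\{uv\}$. By (\ref{EqKeep}), no $a^*$ equals $v$. If some $a^*$ equals $u$, then $u\notin A$ by Step~3, so $A_0=A$. Thus $|S|\geq|A|-1$. In all cases we have $|B|\leq |S|+|M|$.

For (ii), note that $B$ contains no marked vertex of $R'$. Let $Y$ be the set of vertices which can be reached from $Y'\cap X$ by a path in $H[Y'\setminus B]$, and consider $c\in N_H(Y)$. If $c\in Y'$, then $c\in B$. If $c\in V(H')\setminus Y'$, then $c\in N_{H'}(Y')$. If $c$ lies on $Q[w,y)$, then $c$ is the last vertex of a leg whose other vertices are in $Y$, and so $c\in B$. Therefore $N_H(Y)\subseteq N_{H'}(Y')\cup B$, which proves (ii).
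\end{proof}

\begin{proof}[Proof of Lemma~\ref{LemEnds}]
We use induction on $|H|$. Suppose first that every vertex other than $w$ which lies on a covering path belongs to $R$. By (R1) and (R2), the set $Y=R$ contains a marked vertex and has $N_H(Y)\subseteq\{w\}$. Let $S$ consist of one marked vertex of $R$ if $M=\emptyset$, and let $S=\emptyset$ otherwise.

So we may suppose that some $y\notin R\cup\{w\}$ lies on a covering path.

{\bf Case 1:} Suppose that some covering path through $y$ has $M$ in its segment from $w$ to $y$. Take $H'$, $R'$ and $S$ from Lemma~\ref{LemTail}. By induction applied to $(H',y)$, there are a set $Y'\subseteq R'$ containing a marked vertex and an independent set $S'\subseteq R'\cap X$ with $|N_{H'}(Y')|\leq|S'|$. Since $S'$ lies in $H'-y$, it is disjoint from $S$ and from $V(M)$. By (i) the set $S\cup S'$ is independent, and (ii) gives a set $Y$ with $|N_H(Y)|\leq|S\cup S'|+|M|$.

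{\bf Case 2:} Suppose that there is no such path. Take any covering path $Q$ through $y$, and let $H'=H-V(Q[w,y))$. Then $(H',y,M)$ is a rooted graph, and $R'=R(H',y,M)\subseteq R$. Suppose that a covering path $T$ of $(H',y,M)$ ends at a neighbour of a vertex $a$ of $Q[w,y)$. Then $Q[w,a]+\rev{T}+Q(y,a)$ is a covering path as in Case~1, a contradiction. Hence $N_H(Y)=N_{H'}(Y)$ for every $Y\subseteq R'$, and the lemma follows by induction applied to $(H',y,M)$.
\end{proof}

\section{Half of the bound}\label{SecHalf}
In this section we prove Theorem~\ref{ThmPath} with $k/2$ in place of $k-1$. The proof shows the main construction in its simplest form. Since $\lceil k/2\rceil=k-1$ for $k=2,3$, it also settles these two cases of Theorem~\ref{ThmPath}.

\begin{theorem}\label{ThmHalf}
Let $u$ and $v$ be distinct vertices of a $k$-connected graph $G$ with $k\geq2$, and let $X\subseteq V(G)$. Some $u$--$v$ path either contains $X$, or encloses an independent set $S$ with $u,v\notin S$ and $|S|\geq k/2$.
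\end{theorem}

The following definition describes a region in which the free end of a path is trapped.

\begin{definition}
Let $w\in D\subseteq V(G)$. We call $(D,w)$ a {\bf bulb} if $(G[D],w)$ is a rooted graph, every vertex of $D$ lies on one of its covering paths, and no vertex of $R(G[D],w)$ has a neighbour outside $D$.

A bulb $(D',w')$ is {\bf inside} $(D,w)$ if $D'\subseteq D$ and $G[D]$ has a $w$--$w'$ path meeting $D'$ only in $w'$. A bulb $(D,w)$ is {\bf minimal} if every bulb $(D',w')$ inside it has $D'=D$.
\end{definition}

The relation ``inside'' is reflexive and transitive, so every bulb has a minimal bulb inside it. For any bulb the graph $G[D]-w$ is connected, because all the covering paths contain a common marked vertex other than $w$. Bulbs will be constructed using the following consequence of (R2).
\begin{enumerate}
\item[(R3)] Let $H$ be an induced subgraph of $G$ such that $(H,w)$ is a rooted graph and no vertex of $R(H,w)$ has a neighbour outside $H$. If $D$ is the set of vertices lying on covering paths of $(H,w)$, then $(D,w)$ is a bulb.
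\end{enumerate}

The next lemma says that a path entering a minimal bulb at $w$ can leave it by any exit.

\begin{lemma}\label{LemExit}
Let $(D,w)$ be a minimal bulb in a $k$-connected graph $G$, and let $z\in D\setminus\{w\}$ have a neighbour outside $D$. Then $G[D]$ contains a $w$--$z$ path which encloses an independent subset of $D\setminus\{w\}$ of size at least $k/2$.
\end{lemma}
\begin{proof}
Let $H=G[D]$ and $R=R(H,w)$. The vertex $z$ lies on a covering path and is not in $R$. Apply Lemma~\ref{LemTail} with $y=z$ and $M=\emptyset$ to get $Q$, $H'$, $R'$ and $S$. By Lemma~\ref{LemEnds} applied to $(H',z)$, followed by part (ii) of Lemma~\ref{LemTail}, there are a nonempty set $Y\subseteq R'$ and an independent set $S'\subseteq R'\cap X$ with $|N_H(Y)|\leq|S'|+|S|$. Since $N_G[Y]\subseteq D\neq V(G)$, the set $N_H(Y)=N_G(Y)$ is a cutset of $G$. Hence
$$|S|+|S'|\geq k.$$
Neither set contains $w$, so it suffices to enclose each of them by some $w$--$z$ path in $H$.

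The vertices of $S$ have no neighbours outside $D$, and no marked neighbours in $H'-z$. So $Q[w,z]$ encloses $S$.

Some vertex of $Q[w,z)$ has a neighbour in $R'$. Otherwise no vertex of $R'$ would have a neighbour outside $H'$, and (R3) would give a bulb $(D',z)$ inside $(D,w)$ with $w\notin D'$, contradicting minimality. Let $a$ be the last vertex of $Q[w,z)$ with a neighbour in $R'$, and let $T$ be a covering path of $(H',z)$ ending at such a neighbour. The $w$--$z$ path $Q[w,a]+\rev{T}$ contains every marked vertex of $H'$ and every neighbour of $R'$ outside $H'$. So it encloses $S'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmHalf}]
We may add $u$ and $v$ to $X$, and we may assume that $X\neq\{u,v\}$. Let $W$ be a path in $G-v$ which starts at $u$ and has as many marked vertices as possible. Since $G-v$ is connected, $W$ has a marked vertex other than $u$. Let $H=G-(X\setminus V(W))$, and note that $v\notin V(H)$. Then $(H,u)$ is a rooted graph. By the choice of $W$, the only vertex outside $H$ which can have a neighbour in $R=R(H,u)$ is $v$.

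{\bf Case 1:} Suppose that $v$ has a neighbour in $R$. Then some covering path extends to a $u$--$v$ path $P$, and $P$ encloses $R\cap X$. Take $Y$ and $S$ from Lemma~\ref{LemEnds}. If $P$ misses a marked vertex, then this vertex is outside $N_G[Y]$. In that case $|S|\geq|N_H(Y)|\geq|N_G(Y)|-1\geq k-1\geq k/2$, as required.

{\bf Case 2:} Suppose that $v$ has no neighbour in $R$. By (R3) there is a bulb $(D^0,u)$ with $v\notin D^0$. Let $(D,w)$ be a minimal bulb inside it. There is a $\{u,v\}$--$D$ path from $u$ to $w$, and neither $u$ nor $v$ belongs to $D\setminus\{w\}$. By Theorem~\ref{ThmMenger} there are two disjoint $\{u,v\}$--$D$ paths, one of which ends at $w$. The other ends at a vertex $z\in D\setminus\{w\}$ which has a neighbour outside $D$. Join these two paths by the path from Lemma~\ref{LemExit}.
\end{proof}

\section{Highly connected graphs}\label{SecMain}
In this section we prove Theorem~\ref{ThmPath} for $k\geq4$ and Theorem~\ref{ThmCycle} for $k\geq3$.

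We will need a cycle through a given edge and two bulbs. After the bulbs are contracted, this becomes a cycle through three given edges. The theorem of H\"aggkvist and Thomassen~\cite{HT} on cycles through specified edges does not apply directly, because contraction can reduce the connectivity. The following lemma only asks for connectivity between the two contracted vertices.

\begin{lemma}\label{LemThree}
Let $s$ and $t$ be nonadjacent vertices of a graph $J$ which are joined by four internally disjoint paths. Let $L$ be a path in $J-\{s,t\}$ from a neighbour $w_1$ of $s$ to a neighbour $w_2$ of $t$, and let $e$ be an edge of $L$. Then $J$ has a cycle containing $sw_1$, $e$ and $w_2t$.
\end{lemma}
\begin{proof}
A \emph{strand} is a path in $J-\{s,t\}$ which starts at a neighbour of $s$ and ends at a neighbour of $t$. We need two disjoint strands such that one of them starts at $w_1$, one of them ends at $w_2$, and one of them contains $e$. Call such a pair \emph{good}. The problem is symmetric under exchanging $s,w_1$ with $t,w_2$ and reversing all the strands.

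By (M2) there are disjoint strands $P_1,\dots,P_4$ such that some $P_a$ starts at $w_1$ and some $P_b$ ends at $w_2$. Let $K$ be the shortest subpath of $L$ which contains $e$ and has both ends on these strands. The interior of $K$ avoids the strands. If both ends of $K$ are on the same strand, then we reroute this strand along $K$. So one of the following two cases holds.

{\bf Case 1:} Suppose that $e$ lies on a strand $P_c$. If $a,b,c$ are not all distinct, then two of our strands form a good pair. So suppose that they are distinct, and let $P_d$ be the fourth strand. Let $F_1$ and $F_2$ be the components of $J-\{s,t\}-V(P_c)$ containing $P_a$ and $P_b$ respectively. If $F_1=F_2$, then $P_c$ and a $w_1$--$w_2$ path in $F_1$ form a good pair. So suppose that $F_1\neq F_2$. By symmetry we may assume that $P_d$ is not in $F_2$.

Since $L$ joins $F_1$ to $F_2$, each $F_i$ has a neighbour $c_i$ on $P_c$. Write $e=uv$ with $u$ before $v$ on $P_c$. If $c_1$ is at or before $u$, go from $w_1$ through $F_1$ to $c_1$ and continue along $P_c$. This strand forms a good pair with $P_b$. Similarly we are done if $c_2$ is at or after $v$. So we may assume that $c_2$ is at or before $u$, and $c_1$ is at or after $v$.

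Take a path from $c_1$ through $F_1$ to $P_a$, and stop at its first vertex $q$ on $P_a\cup P_d$. Say that $q\in P_i$, where $i\in\{a,d\}$. Follow $P_i$ up to $q$, then this path to $c_1$, then $P_c$ backwards through $e$ to $c_2$, and then a path through $F_2$ to $w_2$. This strand forms a good pair with the other one of $P_a$ and $P_d$.

{\bf Case 2:} Suppose that $K$ joins $p\in P_c$ to $p'\in P_d$, where $c\neq d$. Let $P_{cd}$ be the strand which follows $P_c$ up to $p$, then $K$, and then $P_d$ from $p'$ onwards. Define $P_{dc}$ similarly.

{\bf Case 2.1:} Suppose that $\{a,b\}\not\subseteq\{c,d\}$. By symmetry we may assume that $b\notin\{c,d\}$. Let $q$ be the first vertex of $L$ on $P_b\cup P_c\cup P_d$. Then $L[w_1,q]$ avoids the interior of $K$. If $q\in P_b$, then $L[w_1,q)+P_b[q,w_2]$ and $P_{cd}$ form a good pair. Otherwise we may assume that $q\in P_c$. Follow $L[w_1,q]$, then $P_c[q,p]$, then $K$, and then $P_d$ from $p'$ onwards. This strand forms a good pair with $P_b$.

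{\bf Case 2.2:} Suppose that $\{a,b\}=\{c,d\}$. Then $P_{ab}$ forms a good pair with either of the two remaining strands.

{\bf Case 2.3:} Suppose that $a=b\in\{c,d\}$, say $a=b=c$. The part of $L$ which starts at $p'$ and leads away from $K$ ends at $w_1$ or $w_2$, and so it reaches $P_c$. It therefore has a subpath $K'$ from a vertex $q'$ of some $P_i$ with $i\neq c$ to a vertex $q$ of $P_c$, whose interior avoids all four strands. The path $K'$ meets $K$ at most in $p'$. In particular $q\neq p$, and by symmetry we may assume that $q$ is after $p$ on $P_c$.

Suppose that $i\neq d$, or that $i=d$ and $q'$ is strictly before $p'$. Follow $P_i$ up to $q'$, then $K'$, and then $P_c[q,w_2]$. This strand forms a good pair with $P_{cd}$. Otherwise $i=d$, and the union of $P_c[w_1,p]$, $K$, $P_d[p',q']$, $K'$ and $P_c[q,w_2]$ is a strand. It forms a good pair with either of the two strands other than $P_c$ and $P_d$.
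\end{proof}

We now prove the two main theorems together.

\begin{proof}[Proof of Theorem~\ref{ThmPath} for $k\geq4$ and Theorem~\ref{ThmCycle} for $k\geq3$]
For Theorem~\ref{ThmPath}, add $u$ and $v$ to $X$, add the edge $uv$ to $G$ if it is missing, and let $Z$ be the path $uv$. For Theorem~\ref{ThmCycle}, let $Z$ be the single vertex $v$. In both cases let $M=E(Z)$. It suffices to find a cycle containing $Z$ which either contains $X$, or encloses an independent set of size at least $k-|M|$ disjoint from $V(M)$. For Theorem~\ref{ThmPath} we then delete $uv$ from this cycle. If $|X|\leq2$ then such a cycle exists by $2$-connectivity, so we assume that $|X|\geq3$.

Call a path \emph{extremal} if it contains $Z$ and, subject to this, has as many marked vertices as possible. A \emph{lollipop} is an extremal path $W$ together with a vertex $w\in W$ adjacent to the last vertex $x$ of $W$, such that $W[w,x]$ contains $Z$, has at least three vertices, and has a marked vertex other than $w$.

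{\bf Case 1:} Suppose that there is a lollipop. Here we argue as in~\cite{LYZ}; see also~\cite{DMTT} for this use of lollipops. Choose a lollipop with as few vertices before $w$ as possible, and let $C$ be the cycle formed by $W[w,x]$ and $xw$. We may assume that $C$ misses a marked vertex.

Obtain $H$ from $G$ by deleting the vertices of $W$ before $w$ and the marked vertices outside $W$. The marked vertices of $H$ are exactly those of $C$. So $(H,w,M)$ is a rooted graph and $V(H)\neq V(G)$. Replacing $W[w,x]$ by any covering path gives an extremal path. Its last vertex has no marked neighbour outside $W$, by extremality. It has no neighbour on $W$ before $w$, by the choice of the lollipop. Hence no vertex of $R(H,w,M)$ has a neighbour outside $H$.

Take $Y$ and $S$ from Lemma~\ref{LemEnds}. Then $C$ encloses $S$. The set $N_H(Y)=N_G(Y)$ is a cutset of $G$, so $|S|\geq k-|M|$, as required.

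{\bf Case 2:} Suppose that there is no lollipop.

\begin{claim}\label{ClaimTwoBulbs}
There are minimal bulbs $(D_1,w_1)$ and $(D_2,w_2)$ with $D_1\cap D_2=\emptyset$, and a $w_1$--$w_2$ path $L\supseteq Z$ which meets $D_1\cup D_2$ only in its ends.
\end{claim}
\begin{proof}
Let $W$ be an extremal path with both ends marked. It has at least two vertices. Let $W_1$ be the longest initial segment of $W$ not containing $Z$, and $W_2$ the longest final segment not containing $Z$. These are the two parts which remain after deleting the edge $uv$, or the vertex $v$, from $W$.

First we show that $W_2$ has at least three vertices. Let $x$ be the last vertex of $W$, and take a $2$-fan from $x$ to $(V(W)\cup X)\setminus\{x\}$. By extremality both paths of the fan end on $W$. One of them ends at a vertex $w$ which is not the predecessor of $x$. Appending the interior of this path to $W$ gives an extremal path whose last vertex is adjacent to $w$. This is not a lollipop, so $W[w,x]$ does not contain $Z$, and hence $W[w,x]\subseteq W_2$. By symmetry $W_1$ also has at least three vertices. Let $r_1$ be the last vertex of $W_1$, and $r_2$ the first vertex of $W_2$.

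Obtain $H_2$ from $G$ by deleting $V(W)\setminus V(W_2)$ and $X\setminus V(W)$. Then $(H_2,r_2)$ is a rooted graph. Replacing $W_2$ by any of its covering paths gives an extremal path. The last vertex of this path has no neighbour in $X\setminus V(W)$, by extremality. It has none in $V(W)\setminus V(W_2)$, since there is no lollipop. By (R3), the vertices on covering paths of $(H_2,r_2)$ form a bulb $(D_2^0,r_2)$.

Obtain $H_1$ from $G$ by deleting $V(W)\setminus V(W_1)$, $X\setminus V(W)$, and also $D_2^0$. Then $(H_1,r_1)$ is a rooted graph. Let $Q_1$ be one of its covering paths, with last vertex $r$. For any covering path $Q_2$ of $(H_2,r_2)$, replacing $W_1$ and $W_2$ by $\rev{Q_1}$ and $Q_2$ gives an extremal path with $r$ as an end. As before, $r$ has no neighbour in $X\setminus V(W)$, and none on this path outside $Q_1$. Since $Q_2$ was arbitrary, $r$ has no neighbour outside $H_1$. So (R3) gives a bulb $(D_1^0,r_1)$ disjoint from $D_2^0$.

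Let $(D_i,w_i)$ be a minimal bulb inside $(D_i^0,r_i)$. There is an $r_i$--$w_i$ path in $G[D_i^0]$ meeting $D_i$ only in $w_i$. These two paths and $W[r_1,r_2]$ form $L$.
\end{proof}

Obtain a simple graph $J$ from $G$ by contracting $D_1\setminus\{w_1\}$ to a vertex $s$, and $D_2\setminus\{w_2\}$ to a vertex $t$. Notice that $L$ is a path in $J-\{s,t\}$.

\begin{claim}\label{ClaimCycle}
The graph $J$ has a cycle containing $sw_1$, $w_2t$ and $Z$.
\end{claim}
\begin{proof}
If $s$ and $t$ are adjacent, then $s+L+t$ closes to such a cycle. So suppose that they are not. A set of vertices of $J-\{s,t\}$ separating $s$ from $t$ is a cutset of $G$, so $s$ and $t$ are joined by $k$ internally disjoint paths. If $Z$ is an edge, then $k\geq4$ and the claim follows from Lemma~\ref{LemThree}.

Suppose that $Z$ is the vertex $v$. By (M2) there is a cycle $C$ through $sw_1$ and $w_2t$, and we may assume that $v\notin V(C)$. Let $U$ be the set of vertices of $G$ whose images in $J$ lie on $C$. Following $L$ in both directions from $v$ gives a $2$-fan from $v$ to $U$, with ends $p,q\in V(C)\setminus\{s,t\}$. Since $G$ is $3$-connected, (M1) gives a $3$-fan in $G$ from $v$ to $U$ whose ends include $p$ and $q$. Its three ends remain distinct in $J$. Two of them lie on the same one of the two paths obtained from $C$ by deleting the edges $sw_1$ and $w_2t$. Replace the segment between these two ends by the corresponding two paths of the fan.
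\end{proof}

Let $C$ be the cycle from Claim~\ref{ClaimCycle}. The edge of $C$ at $s$ other than $sw_1$ comes from an edge of $G$ between a vertex $z_1\in D_1\setminus\{w_1\}$ and a vertex outside $D_1$. Define $z_2$ similarly, using the same edge of $G$ if $st\in E(C)$. By Lemma~\ref{LemExit}, each $G[D_i]$ has a $w_i$--$z_i$ path enclosing an independent set $S_i\subseteq D_i\setminus\{w_i\}$ with $|S_i|\geq k/2$. Substituting these paths for $w_1s$ and $w_2t$ turns $C$ into a cycle of $G$ which contains $Z$ and encloses $S_1\cup S_2$.

All the marked neighbours of $S_1$ are in $D_1$, so $S_1\cup S_2$ is independent. It has at least $k$ vertices, and it is disjoint from $L$ and hence from $V(M)$.
\end{proof}

Together with Theorem~\ref{ThmHalf}, this completes the proof of Theorem~\ref{ThmPath}.

\section{Graphs of connectivity two}\label{SecTwo}
It remains to prove Theorem~\ref{ThmCycle} for $k=2$. Here there need not be a cycle through $v$ and two given bulbs, so we work with cutsets of size two.

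\begin{proof}[Proof of Theorem~\ref{ThmCycle} for $k=2$]
We use induction on $|G|$. The result is trivial for a triangle, and for $3$-connected graphs it follows from the case $k=3$. So suppose that $G$ has a cutset of size two. A \emph{piece} is a component $B$ of $G-\{p,q\}$, for some cutset $\{p,q\}$. Let $G_B$ be the graph $G[B\cup\{p,q\}]$ with the edge $pq$ added. Both $G_B$ and $(G-B)+pq$ are $2$-connected.

If a piece $B$ has no marked vertex, apply induction to $(G-B)+pq$. If the resulting cycle uses $pq$, replace this edge by a path through $B$. This gives a cycle satisfying the theorem. So we may assume that every piece has a marked vertex.

A \emph{crossing} of $B$ is a $p$--$q$ path with interior in $B$ which encloses a marked vertex of $B$. By Theorem~\ref{ThmPath} applied to $G_B$, every piece has a crossing. Crossings of two different components of $G-\{p,q\}$ form a cycle which encloses two nonadjacent vertices. So we are done if $v$ belongs to a cutset of size two. Otherwise let $B$ be a smallest piece containing $v$, with $N(B)=\{p,q\}$. It suffices to find a crossing of $B$ through $v$.

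{\bf Case 1:} Suppose that some piece $F$ is a proper subset of $B$. Then $v\notin F$. As $G_B$ is $2$-connected, it has a $p$--$q$ path $P$ meeting $F$. This path passes through $F$ once, between the two vertices of $N(F)$. We may assume that it does so along a crossing of $F$, so that $P$ is a crossing of $B$.

Suppose that $v\notin V(P)$. There is a $3$-fan from $v$ to $V(P)$ in $G_B$, since otherwise Menger's Theorem would give a piece which contains $v$ and lies in $B\setminus V(P)$. The fan avoids $F$, because $N(F)\subseteq V(P)$. Two of its ends lie on the same one of the two paths of $P-F$. Rerouting $P$ between these ends along the fan gives a crossing of $B$ through $v$.

{\bf Case 2:} Suppose that no piece is a proper subset of $B$. Consider the $p$--$q$ paths through $v$ in $G_B$, which exist by $2$-connectivity. If one of them contains all the marked vertices of $B$, then it is a crossing. Otherwise we minimise a leftover component, as in~\cite{OWW}. Choose such a path $P$, and a component $F$ of $G_B-V(P)$ containing a marked vertex, with $|F|$ as small as possible.

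Since $F$ is not a piece, it has at least three neighbours, all on $P$. So it has two neighbours $a$ and $b$ such that $P(a,b)$ contains neither $v$ nor a neighbour of $F$. Replace $P(a,b)$ by a nonempty path in $F$, to get a $p$--$q$ path $P'$ containing $v$ and $N(F)$. Each component of $F-V(P')$ is a component of $G_B-V(P')$ smaller than $F$, and so it has no marked vertex. Therefore $P'$ encloses the marked vertices of $F$, and it is a crossing of $B$ through $v$.
\end{proof}

\section{Concluding remarks}
We finish with some questions which our method does not answer.

\subsubsection*{Linear forests}
H\"aggkvist and Thomassen~\cite{HT} proved that any $k-1$ independent edges of a $k$-connected graph lie on a cycle. The following would be a common generalization of their theorem and Conjecture~\ref{ConjThomassen}.
\begin{conjecture}\label{ConjForest}
Let $M$ be a set of $m<k$ edges forming disjoint paths in a $k$-connected graph, where $k\geq 2$. Then $M$ lies either on a Hamilton cycle, or on a cycle containing $N[S]$ for some independent set $S$ of size $k-m$.
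\end{conjecture}
Corollary~\ref{CorSegment} proves this when $M$ forms a single path. In general the region at one end of an extremal path can contain some, but not all, of the edges of $M$. Both paths in the proof of Lemma~\ref{LemExit} discard a segment of $Q$, and this segment might contain a prescribed edge.

\subsubsection*{More prescribed vertices}
Dirac~\cite{Dirac} showed that any $k$ vertices of a $k$-connected graph lie on a cycle. The example after Corollary~\ref{CorSegment} does not rule out prescribing this many vertices in Theorem~\ref{ThmCycle}.
\begin{problem}
Let $G$ be $k$-connected with $\alpha(G)\geq k\geq2$. Do any $k$ vertices of $G$ lie on a cycle containing $N[S]$ for some independent set $S$ of size $k$?
\end{problem}

\subsubsection*{Algorithms}
Our proofs, like that of Theorem~\ref{ThmLYZ}, use longest paths and the set of all their possible ends. It would be interesting to know whether the path in Theorem~\ref{ThmPath} can be found in polynomial time.

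\begin{thebibliography}{99}
\bibitem{CE} V.~Chv\'atal and P.~Erd\H{o}s. A note on Hamiltonian circuits. \emph{Discrete Math.}, 2:111--113, 1972.
\bibitem{Diestel} R.~Diestel. \emph{Graph Theory}. Springer, 5th edition, 2017.
\bibitem{Dirac} G.~A. Dirac. In abstrakten Graphen vorhandene vollst\"andige 4-Graphen und ihre Unterteilungen. \emph{Math. Nachr.}, 22:61--85, 1960.
\bibitem{DuZhan} R.~Du and X.~Zhan. The ST conjecture on longest paths and its revised version. arXiv:2612.21926, 2026.
\bibitem{DMTT} Z.~Dvo\v{r}\'ak, B.~Martins, S.~Thomass\'e, and N.~Trotignon. Lollipops, dense cycles and chords. arXiv:2502.04726, 2025.
\bibitem{HT} R.~H\"aggkvist and C.~Thomassen. Circuits through specified edges. \emph{Discrete Math.}, 41:29--34, 1982.
\bibitem{JO} B.~Jackson and O.~Ordaz. Chv\'atal--Erd\H{o}s conditions for paths and cycles in graphs and digraphs. A survey. \emph{Discrete Math.}, 84:241--254, 1990.
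\bibitem{Kouider} M.~Kouider. Cycles in graphs with prescribed stability number and connectivity. \emph{J. Combin. Theory Ser. B}, 60:315--318, 1994.
\bibitem{Li} J.~Li. On the Thomassen's conjecture. \emph{J. Graph Theory}, 37:168--180, 2001.
\bibitem{LYZ} Z.~Liu, C.~Yang, and Q.~Zeng. Paths and cycles through independent sets and their neighbours. arXiv:2612.12632, 2026.
\bibitem{OWW} S.~O, D.~B. West, and H.~Wu. Longest cycles in $k$-connected graphs with given independence number. \emph{J. Combin. Theory Ser. B}, 101:480--485, 2011.
\bibitem{Perfect} H.~Perfect. Applications of Menger's graph theorem. \emph{J. Math. Anal. Appl.}, 22:96--111, 1968.
\bibitem{Posa} L.~P\'osa. Hamiltonian circuits in random graphs. \emph{Discrete Math.}, 14:359--364, 1976.
\bibitem{Zhan} X.~Zhan. A conjecture generalizing Thomassen's chord conjecture in graph theory. \emph{Bull. Iranian Math. Soc.}, 50: Article 69, 2024.
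\end{thebibliography}

\end{document}
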